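\documentclass{amsart}
\usepackage{amssymb,amsthm}

\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cN{\mathcal N}
\def\cU{\mathcal U}
\def\bC{\mathbb C}
\def\colim{\mathrm{colim}}
\def\Scut{S^1_{\mathrm{cut}}}

\newtheorem*{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Factorization algebras and finite index]{A chiral conformal net is a factorization algebra if and only if it has finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henriques showed that conformal nets of finite index are factorization algebras. We prove the converse for all chiral conformal nets, and we determine exactly for which $2$-covers the co-sheaf condition holds. Whenever it fails, the colimit has non-separable predual. The converse also holds for coordinate-free nets that are not of type $\mathit{III}_0$, and for all coordinate-free nets after tensoring with a fixed chiral net.
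\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to determine which conformal nets are factorization algebras.

Let $\cA$ be a chiral conformal net and let $I$ be an interval. Consider finitely many multi-intervals $I_i\subset I$ such that any two points of $I$ lie in a common $I_i$. By additivity \cite{FJ}, the algebras $\cA(I_i)$ generate $\cA(I)$. Henriques \cite{H} proved that, if $\cA$ has finite index, they also give a presentation of it: $\cA(I)$ is the colimit, in the category of von Neumann algebras, of the $\cA(I_i)$ glued along the $\cA(I_i\cap I_j)$.

Since additivity holds without any finiteness assumption, one might expect the same of this presentation. We show that the opposite is true. For \emph{every} cover as above in which no $I_i$ equals $I$,
\[
\colim\,\cA(I_i)=\cA(I)\quad\Longleftrightarrow\quad \cA\text{ has finite index}.
\]
Thus complete rationality is equivalent to a local-to-global property, which can be tested on a single cover of a single interval. We do not assume strong additivity, so the result applies to all Virasoro nets. For disconnected $I$, the theorem of \cite{H} has a second hypothesis, concerning $\partial I$, and we show that it is necessary as well. The implication ``$\Leftarrow$'' is due to Henriques. To our knowledge, the other one had not been established for any net of infinite index.

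The proof produces states that are normal on every proper sub-multi-interval of $I$, but not on $I$. They arise from an infinite sequence of measurements whose outcomes become invisible once a gap is cut out of $I$. Several of the ingredients have precedents. The limiting procedure is a non-commutative version of the classical Riesz products. The observables that we measure are flips of matrix algebras, as in the study of approximately inner flips by Sakai \cite{Sak} and Connes \cite{Con}. An auxiliary tensor factor is used to absorb the modular group, an idea that appears in the work of Haagerup and Musat \cite{HM}. Popa's construction of coarse pairs of subfactors \cite{Pop} is a tracial result in a similar spirit. The appendix strengthens the theorem of Longo and Xu \cite[\S5]{LX} that finite index implies strong additivity.

\section{Factorization algebras}

We follow the terminology of \cite{H}, which adapts that of \cite{CG}. Intervals are compact and oriented, and multi-intervals are finite disjoint unions of intervals. We write $\mathring I=I\setminus\partial I$, and $I_+$, $I_-$ for the upper and lower halves of $S^1$.

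A \emph{chiral conformal net} is an isotone, local family of von Neumann algebras $\cA(I)\subset B(H_0)$, $I\subset S^1$, which is covariant under a strongly continuous projective representation $U$ of $\mathrm{Diff}_+(S^1)$. One requires that $U(g)\in\cA(I)$ for $g$ supported in $I$, that the M\"obius group act with positive energy, and that its invariant vectors be the multiples of one cyclic unit vector $\Omega$. Put $\alpha_g=\mathrm{Ad}\,U(g)$, $\omega_\xi=\langle\,\cdot\,\xi,\xi\rangle$ and $\omega=\omega_\Omega$. We use the following standard facts; see \cite{GF,FJ,GL} and the summary in \cite[\S3.3]{CKLW}.
\begin{itemize}
\item $\Omega$ is cyclic and separating for each $\cA(I)$. Haag duality and additivity hold. In particular, $\cA(I)$ is generated by the $\cA(K)$ with $K\subset\mathring I$.
\item Let $\delta_t$ be the M\"obius flow with attracting fixed point $1$ and repelling fixed point $-1$. Up to a change of parameter, $U(\delta_t)$ is the modular group of $(\cA(I_+),\Omega)$. The modular conjugation $J$ acts on the net by $z\mapsto\bar z$.
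\item As $t\to\pm\infty$, the unitaries $U(\delta_t)$ tend weakly to the projection onto $\bC\Omega$. The same holds for conjugate flows.
\item The split property holds \cite{MTW}, and $H_0$ is separable. Unless $\cA$ is trivial, $\cA(I)$ is the hyperfinite $\mathit{III}_1$ factor.
\end{itemize}

By a \emph{coordinate-free conformal net} we mean an irreducible net in the sense of \cite[Def.\,1.1]{BDH}. Such a net is split and strongly additive by definition, but need not have positive energy. Its algebras are hyperfinite factors with separable predual \cite[Appendix]{H}. Its vacuum sector $H_0=L^2\cA(I_+)$ satisfies Haag duality, and every element of $\mathrm{Diff}_+(S^1)$ is unitarily implemented on it \cite[\S1]{BDH}. Strongly additive chiral nets are examples \cite[\S4]{BDH}.

In both settings, we identify a multi-interval $I$ having $r$ components with $I_+\sqcup\ldots\sqcup I_+$. The algebra $\cA(I)=\cA(I_+)^{\bar\otimes r}$ then acts in standard form on $H_0^{\otimes r}$. For a multi-interval $E\subset I$, the algebra $\cA(E)$ is generated by those of the components of $E$. The net has \emph{finite index} if the inclusion $\cA(E')\subset\cA(E)'$ has finite index, where $E\subset S^1$ is a union of two disjoint intervals and $E'$ is the closure of its complement.

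\begin{defn}[\cite{H}]
Let $\{I_i\subset I\}$ be a family of multi-intervals. It is a \emph{Weiss $c$-cover} if every finite subset of $I$ has a neighbourhood in $I$ that lies in some $I_i$. It is a \emph{$2$-cover} if, for some finite subfamily, any two points of $I$ lie in a common member. The net $\cA$ is a \emph{factorization algebra} if the canonical map
\begin{equation}\label{eq:q}
q:\ \colim\big(\{\cA(I_i\cap I_j)\}\rightrightarrows\{\cA(I_i)\}\big)\longrightarrow\cA(I)
\end{equation}
is an isomorphism for all Weiss $c$-covers of all multi-intervals.
\end{defn}

The colimit is taken with respect to normal unital $*$-homomorphisms, and it exists by \cite{Kor}. Isolated points of $I_i\cap I_j$ are discarded.

\begin{thm*}[Henriques {\cite[Thms.\,1 and $1'$]{H}}]
A coordinate-free conformal net of finite index is a factorization algebra. Moreover, for such a net, \eqref{eq:q} is an isomorphism for every $2$-cover that has a member containing $\partial I$.
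\end{thm*}

Chiral nets of finite index are strongly additive \cite[Thm.\,5.3]{LX}, so this theorem applies to them. Our main result is its converse:

\begin{thm}\label{thm:main}
A chiral conformal net is a factorization algebra if and only if it has finite index.
\end{thm}

\begin{remark*}
A chiral net of finite index has finitely many sectors \cite{KLM}. The $U(1)$-current net has a continuum of sectors \cite{BMT}, so it is not a factorization algebra. It is strongly additive \cite{BS}, hence it is a counterexample to the theorem of \cite{H} with the words ``of finite index'' omitted. The Virasoro net of central charge $c$ is a factorization algebra exactly when $c<1$, since that is when it has finite index \cite{KL,Car}.
\end{remark*}

In fact, we can decide the question for each $2$-cover separately. If $I$ is itself a member of the cover, then $q$ is trivially an isomorphism. Otherwise:

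\begin{thm}\label{thm:covers}
Let $\cA$ be a non-trivial chiral conformal net, and let $\{I_i\}$ be a $2$-cover of a multi-interval $I$, with $I_i\ne I$ for all $i$. Then \eqref{eq:q} is an isomorphism if and only if
\begin{enumerate}
\item $\cA$ has finite index, and
\item some $I_i$ contains $\partial I$.
\end{enumerate}
If either condition fails, then the colimit has non-separable predual.
\end{thm}

Condition (2) is automatic when $I$ is connected, but not otherwise.

We also have a result without positive energy. An \emph{Araki--Woods factor} is a countable tensor product $\bigotimes_k(F_k,\varphi_k)$ of matrix algebras with respect to faithful states. By \cite{AW,Con,Haa87}, every hyperfinite factor with separable predual which is not of type $\mathit{III}_0$ is of that form.

\begin{thm}\label{thm:free}
Let $\cA$ be a coordinate-free conformal net.
\begin{enumerate}
\item[(a)] Suppose that $\cA(I_+)$ is an Araki--Woods factor. Then $\cA$ is a factorization algebra if and only if it has finite index.
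\item[(b)] Let $\cB$ be any non-trivial chiral net of finite index. Then, with no assumption on $\cA$, the net $\cA\otimes\cB$ is a factorization algebra if and only if $\cA$ has finite index.
\end{enumerate}
\end{thm}

We have not been able to remove the hypothesis of (a). It only excludes certain nets of type $\mathit{III}_0$, and we know of no such net.

\section{Proofs}

We start with a criterion for a von Neumann algebra not to be the colimit of a family of subalgebras. We then verify the criterion in three situations, relate it to the index, and deduce the theorems.

Let $M$ be a von Neumann algebra with separable predual, in standard form on $H$, with conjugation $J$. Let $\cN$ be a non-empty countable set of von Neumann subalgebras of $M$ that contain its unit. Commutants are taken in $B(H)$. A \emph{symmetry} is a self-adjoint unitary.

\begin{defn}
A sequence of symmetries $s_n\in M$ is \emph{hidden from $\cN$} if $s_n-Js_nJ\to0$ strongly and if, for each $N\in\cN$, there are projections $e_n\in N'$ such that $e_n\to1$ and $e_ns_n\to0$ strongly.
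\end{defn}

Since $H$ is separable and $\cN$ is countable, such a sequence exists as soon as the following holds. For all finite sets $\cF\subset H$ and $\cN_0\subset\cN$ and all $\varepsilon>0$, there are a symmetry $s\in M$ and projections $e_N\in N'$ with
\begin{equation}\label{eq:hidden}
\|(s-JsJ)\xi\|<\varepsilon,\qquad \|(1-e_N)\xi\|<\varepsilon,\qquad \|e_Ns\xi\|<\varepsilon
\end{equation}
for all $\xi\in\cF$ and $N\in\cN_0$.

\begin{lem}\label{lem:split}
Let $(s_n)$ be hidden from $\cN$, let $\xi\in H$ be a unit vector, and put $\xi_n^\pm=(\xi\pm s_n\xi)/\sqrt2$. Then
\[
\big\|(\omega_{a\xi_n^\pm}-\omega_{a\xi})|_N\big\|\to0\qquad\text{for all }a\in M,\ N\in\cN.
\]
Moreover, $\|\xi_n^\pm\|\to1$, and $\omega_{\xi_n^\pm}\to\omega_\xi$ pointwise on $M$.
\end{lem}

\begin{proof}
Put $s_n'=Js_nJ\in M'$, $\eta=a\xi$, and $\eta_n^\pm=(\eta\pm s_n'\eta)/\sqrt2$. Then
$\sqrt2\,(a\xi_n^\pm-\eta_n^\pm)=\pm a(s_n-s_n')\xi$ tends to zero. For $y$ in the unit ball of $N$, we have $\omega_{\eta_n^\pm}(y)=\omega_\eta(y)\pm\langle ys_n'\eta,\eta\rangle$. Since $e_n$ commutes with $y$,
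\[
|\langle ys_n'\eta,\eta\rangle|\le\|\eta\|\,\big(\|e_ns_n'\eta\|+\|(1-e_n)\eta\|\big).
\]
The right hand side does not depend on $y$ and tends to zero, which proves the first claim. Evaluating at $y=1$ gives $\omega_{\xi_n^\pm}(a^*a)\to\omega_\xi(a^*a)$ for all $a\in M$, and the other claims follow.
\end{proof}

\begin{prop}\label{prop:tree}
Assume that $M$ contains a sequence hidden from $\cN$. Let $A$ be the $C^*$-algebra generated by the members of $\cN$, and let $B\subset A$ be a $C^*$-subalgebra that is weakly dense in $M$. Then, for $\sigma\in\{\pm\}^{\mathbb N}$, there are representations $\pi_\sigma$ of $A$ on separable Hilbert spaces $K_\sigma$, and unit vectors $\zeta_\sigma\in K_\sigma$, such that:
\begin{enumerate}
\item each $\pi_\sigma$ is normal on each $N\in\cN$;
\item the states $\omega_{\zeta_\sigma}\circ\pi_\sigma|_B$ are at mutual distance at least $1$.
\end{enumerate}
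\end{prop}

\begin{proof}
Write $\cN=\{N_1,N_2,\ldots\}$. Choose a countable multiplicatively closed set $D=\{a_1,a_2,\ldots\}\subset A$ that contains $1$ and an ultraweakly dense subset of each $N_j$.

We construct unit vectors $\xi_w\in H$, indexed by finite words $w$ in $\{+,-\}$, and self-adjoint contractions $t_k\in B$. Start with any unit vector $\xi_\emptyset$. At step $k\ge1$, for each word $w$ of length $k-1$, let $\xi_{w\pm}$ be the normalization of $(1\pm s_n)\xi_w$. Here $n$ is the same for all $w$. By Lemma~\ref{lem:split}, we may take it so large that
\begin{align}
\big\|(\omega_{a_i\xi_{w\pm}}-\omega_{a_i\xi_w})|_{N_j}\big\|&\le2^{-k}&&(i,j\le k),\label{eq:cauchy}\\
|\omega_{\xi_{w\pm}}(t_l)-\omega_{\xi_w}(t_l)|&\le2^{-k-1}&&(l<k).\label{eq:keep}
\end{align}
We have $s_n\xi_{w\pm}=\pm\xi_{w\pm}$. By Kaplansky's density theorem, there is therefore a self-adjoint contraction $t_k\in B$ with $\pm\omega_{\xi_{w\pm}}(t_k)\ge3/4$ for all such $w$. This completes step $k$.

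Given $\sigma$, let $\varphi_\sigma$ be a weak$^*$ cluster point of the states $\omega_{\xi_w}|_A$, as $w$ runs through the initial segments of $\sigma$. By \eqref{eq:keep}, we have $\sigma_k\varphi_\sigma(t_k)\ge1/2$ for all $k$. The restrictions $\varphi_\sigma|_B$ are thus at mutual distance at least $1$.

Let $(\pi,\zeta_\sigma)$ be the GNS representation of $\varphi_\sigma$, and let $K_\sigma$ be the closed span of $\pi(D)\zeta_\sigma$. By \eqref{eq:cauchy}, the functional $\varphi_\sigma(a_i^*\,\cdot\,a_i)$ on $N_j$ is a norm limit of normal functionals, so it is normal. Hence $N_j$ acts normally on the closure of $\pi(N_j)\pi(a_i)\zeta_\sigma$. That closure is then spanned by $\pi(D\cap N_j)\pi(a_i)\zeta_\sigma$, and so lies in $K_\sigma$. It follows that $K_\sigma$ is invariant under every $N_j$, and that every $N_j$ acts normally on it. Let $\pi_\sigma$ be the restriction of $\pi$ to $K_\sigma$.
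\end{proof}

\begin{cor}\label{cor:colim}
Assume that $M$ contains a sequence hidden from $\cN$. Let $M_i$ be von Neumann subalgebras that generate $M$, each contained in some member of $\cN$, and let $M_{ij}\subset M_i\cap M_j$ be von Neumann subalgebras. Then $C=\colim(\{M_{ij}\}\rightrightarrows\{M_i\})$ has non-separable predual. In particular, $C$ is not isomorphic to $M$.
\end{cor}

\begin{proof}
Let $B\subset M$ and $\tilde B\subset C$ be the $C^*$-algebras generated by the $M_i$. The canonical map $q:C\to M$ sends $\tilde B$ onto $B$, hence the open unit ball of $\tilde B$ onto that of $B$. Apply Proposition~\ref{prop:tree}. By the universal property, the $\pi_\sigma|_{M_i}$ induce a normal representation of $C$, which equals $\pi_\sigma\circ q$ on $\tilde B$. The vectors $\zeta_\sigma$ thus define uncountably many normal states of $C$ at mutual distance at least~$1$.
\end{proof}

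Our main source of hidden sequences is the next lemma. The \emph{flip} of a matrix algebra $F$ with matrix units $f_{ij}$ is the symmetry $\sum f_{ij}\otimes f_{ji}\in F\otimes F$. It implements $x\otimes y\mapsto y\otimes x$.

\begin{lem}\label{lem:flip}
Let $M$ be an Araki--Woods factor. Suppose that no $N\in\cN$ admits a normal conditional expectation $N'\to M'$. Let $\cF\subset H\otimes H$ and $\cN_0\subset\cN$ be finite, and let $\varepsilon>0$. Then there are a finite dimensional subfactor $F\subset M$, with flip $s$, and projections $e_N\in N'$, such that $s$, $J\otimes J$ and $e_N\otimes1$ satisfy \eqref{eq:hidden}.

In particular, $M\bar\otimes M$ contains a sequence hidden from $\{N\bar\otimes M:N\in\cN\}$.
\end{lem}

\begin{proof}
Write $M=\bigotimes_k(F_k,\varphi_k)$. Let $\varphi$ be the product state, and let $\eta$ be its vector in the positive cone of $H$. Put $M_n=F_1\otimes\ldots\otimes F_n$, and let $v_n$ be the flip of $M_n$.

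For $n>m$, the element $s=v_nv_m$ is the flip of $F=F_{m+1}\otimes\ldots\otimes F_n$. It lies in the centralizer of $\varphi\otimes\varphi$, and it commutes with $M_m\otimes M_m$. Hence $s$ and $(J\otimes J)s(J\otimes J)$ agree on $(M_m\otimes M_m)(\eta\otimes\eta)$. These subspaces increase with $m$ and have dense union. We can therefore fix $m$ so that the first inequality of \eqref{eq:hidden} holds for all $n>m$.

Fix a free ultrafilter $\cU$ on $\mathbb N$, and let $N\in\cN_0$. For $\zeta\in H\otimes H$, define a positive functional on $N'$ by
\[
\chi_\zeta(T)=\lim_{n\to\cU}\big\langle(T\otimes1)v_n\zeta,v_n\zeta\big\rangle.
\]
We claim that $\chi_\zeta$ is singular.

Consider first $\zeta=\xi\otimes\eta$. For $x\in M_n$ and $T\in M_n'$, we have $v_n(xT\otimes1)v_n=T\otimes x$. It follows that $\chi_\zeta=\lim_\cU\omega_\xi\circ P_n$, where $P_n:B(H)\to M_n'$ is the conditional expectation given by $P_n(xT)=\varphi(x)T$. The pointwise weak limit of the $P_n$ along $\cU$ is a conditional expectation onto $\bigcap M_n'=M'$. Let $P$ be its restriction to $N'$.

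By \cite{Tom}, $P$ is the sum of a normal and a singular part, both of which are positive $M'$-bimodule maps. The value at $1$ of the normal part is central in $M'$, so it is a scalar. If that scalar were non-zero, rescaling would give a normal conditional expectation $N'\to M'$. So $P$ is singular, and so is $\chi_\zeta=\omega_\xi\circ P$.

Now $\chi_{\zeta+\zeta'}\le2\chi_\zeta+2\chi_{\zeta'}$, and $\chi_{(1\otimes b)\zeta}\le\|b\|^2\chi_\zeta$ for $b\in M'$. Also, $\zeta\mapsto\chi_\zeta$ is norm continuous. The set of $\zeta$ for which $\chi_\zeta$ is singular is therefore a closed subspace, invariant under $1\otimes M'$. As $\eta$ is cyclic for $M'$, this proves the claim.

The functional $\chi=\sum_{\zeta\in\cF}\chi_{v_m\zeta}$ is thus singular. By \cite[Thm.\,III.3.8]{Tak}, every non-zero projection of $N'$ dominates a non-zero projection on which $\chi$ vanishes. So there is an orthogonal family of such projections with sum $1$. A large enough finite partial sum $e_N$ satisfies the second inequality of \eqref{eq:hidden}. Since $\chi(e_N)=0$, we have
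\[
\lim_{n\to\cU}\|(e_N\otimes1)v_nv_m\zeta\|=0\qquad(\zeta\in\cF).
\]
As $\cF$ and $\cN_0$ are finite, some $n>m$ gives the third inequality for all of their elements at once.
\end{proof}

For chiral nets, the second copy of $M$ is not needed: it can be imitated inside $M$, by moving operators towards an endpoint. Write $\alpha_t=\alpha_{\delta_t}$. Let $L\subset S^1$ be an interval with $-1\notin L$, so that $\delta_tL$ shrinks to the point $1$ as $t\to\infty$. Let $z\in\cA(L)$, and let $a,b\in\cA(K)$ with $1\notin K$. For large $t$, locality gives
\[
\langle\alpha_t(z)a\Omega,b\Omega\rangle=\langle U(\delta_t)z\Omega,a^*b\Omega\rangle\ \longrightarrow\ \omega(z)\langle a\Omega,b\Omega\rangle.
\]
So $\alpha_t(z)\to\omega(z)1$ weakly. Consequently, for finitely many $z_i\in\cA(L)$ and vectors $\xi_i$,
\begin{equation}\label{eq:cluster}
\lim_{t\to\infty}\Big\|\sum\alpha_t(z_i)\xi_i\Big\|=\Big\|\sum\xi_i\otimes z_i\Omega\Big\|.
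\end{equation}
We will also use a consequence of Kaplansky's density theorem and functional calculus. If a von Neumann algebra is generated by an increasing sequence of von Neumann subalgebras, then each of its unitaries, projections or symmetries is a strong limit of elements of the same kind in their union.

\begin{lem}\label{lem:chiral}
Let $\cA$ be a non-trivial chiral net, and let $M=\cA(I_+)$. Suppose that each $N\in\cN$ contains $\cA(K_N)$ for some interval $K_N\subset I_+$ with $1\in K_N$, and admits no normal conditional expectation $N'\to M'$. Then $M$ contains a sequence hidden from $\cN$.
\end{lem}

\begin{proof}
Given $\cF\subset H_0$, $\cN_0$ and $\varepsilon$, apply Lemma~\ref{lem:flip} to $\{\xi\otimes\Omega:\xi\in\cF\}$. This yields $F$, $s$ and $e_N$.

We may assume that $F\subset\cA(K)$ for some interval $K\subset\mathring I_+$. Indeed, let $K_n$ be an increasing sequence of intervals exhausting $\mathring I_+$. All the algebras involved are type $\mathit{III}$ factors, so $F=uF_0u^*$ with $F_0\subset\cA(K_1)$ and $u\in M$ unitary. Write $u$ as a strong limit of unitaries $u_n\in\cA(K_n)$. The flips of $u_nF_0u_n^*$ converge strongly to $s$, so they eventually satisfy the same strict inequalities.

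Write $s=\sum x_i\otimes y_i$ with $x_i,y_i\in F$. For large $t$, the algebra $\alpha_t(F)$ commutes with $F$ and lies in every $N\in\cN_0$. Then
\[
s_t:=\sum\alpha_t(y_i)x_i
\]
is a symmetry in $M$. Since $e_N\in N'$, and since $J$ commutes with $U(\delta_t)$, we have
\[
e_Ns_t\xi=\sum\alpha_t(y_i)\,e_Nx_i\xi,\qquad Js_tJ\xi=\sum\alpha_t(Jy_iJ)\,Jx_iJ\xi.
\]
The $y_i$ and the $Jy_iJ$ lie in a common $\cA(L)$ with $-1\notin L$. By \eqref{eq:cluster},
\begin{align*}
\|e_Ns_t\xi\|&\to\|(e_N\otimes1)s(\xi\otimes\Omega)\|<\varepsilon,\\
\|(s_t-Js_tJ)\xi\|&\to\big\|\big(s-(J\otimes J)s(J\otimes J)\big)(\xi\otimes\Omega)\big\|<\varepsilon.
\end{align*}
Finally, $\|(1-e_N)\xi\|=\|((1-e_N)\otimes1)(\xi\otimes\Omega)\|<\varepsilon$. So \eqref{eq:hidden} holds for $s_t$ when $t$ is large.
\end{proof}

The next lemma accounts for condition (2) of Theorem~\ref{thm:covers}. It holds regardless of the index.

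\begin{lem}\label{lem:boundary}
Let $\cA$ be a non-trivial chiral net and let $I$ be a multi-interval. For each $p\in\partial I$, choose a neighbourhood basis of $p$ in $I$ consisting of half-open intervals $V_{p,k}$, $k\in\mathbb N$. Then $\cA(I)$ contains a sequence hidden from $\{\cA(I\setminus V_{p,k})\}_{p,k}$.
\end{lem}

\begin{proof}
Let $\cF\subset H_0^{\otimes r}$ be a finite set of unit vectors, let $\cN_0$ be finite, and let $\varepsilon>0$.

The factor $\cA(I_+)$ is isomorphic to $\cA(I_+)\,\bar\otimes\,\bigotimes_n(M_2(\bC),\mathrm{tr})$. The symmetry $d_n=\mathrm{diag}(1,-1)$ in the $n$th matrix factor tends weakly to zero, and $d_n-Jd_nJ\to0$ strongly. Approximating some $d_n$, we find an interval $K\subset\mathring I_+$ and a symmetry $d\in\cA(K)$ with $\|(d-JdJ)\Omega\|<\varepsilon$ and $|\omega(d)|<\varepsilon$.

The algebras $\cA(L)$ with $-1\notin L$ generate $B(H_0)$. Approximating the projection onto $\bC\Omega$, we find such an $L$, containing $K$ and its reflection, and a projection $e\in\cA(L)$ with $\|(1-e)\Omega\|<\varepsilon$ and $\|ed\Omega\|<\varepsilon$.

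Let $p\in\partial I$ be the endpoint $1$ of one of the copies of $I_+$. Let $s_p=\alpha_t(d)$ and $e_p=\alpha_t(e)$ act on the corresponding tensor factor of $H_0^{\otimes r}$. By \eqref{eq:cluster}, they satisfy the three inequalities \eqref{eq:hidden} for large $t$. Moreover, $s_p$, $Js_pJ$ and $e_p$ are localized in an arbitrarily small neighbourhood of $p$ in its copy of $S^1$. The endpoints $-1$ are treated in the same way, with the flow reversed.

Take these neighbourhoods disjoint, and so small that $e_p$ commutes with every $\cA(I\setminus V_{p,k})\in\cN_0$. Then $s=\prod_ps_p$ is a symmetry in $\cA(I)$, and for $\xi\in\cF$ we have
\[
\|e_ps\xi\|=\|e_ps_p\xi\|<\varepsilon,\qquad
\|(s-JsJ)\xi\|\le\sum_p\|(s_p-Js_pJ)\xi\|<2r\varepsilon.\qedhere
\]
\end{proof}

It remains to bring in the index. A \emph{gap} in a multi-interval $I$ is a non-empty open interval whose closure lies in $\mathring I$.

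\begin{lem}\label{lem:index}
Let $\cA$ be a chiral or coordinate-free conformal net, and let $G$ be a gap in a multi-interval $I$. If there is a normal conditional expectation $P:\cA(I\setminus G)'\to\cA(I)'$, then $\cA$ has finite index.
\end{lem}

\begin{proof}
We may assume that $I=I_+$. Indeed, we can replace $P$ by $x\mapsto(\mathrm{id}\otimes\psi)P(x\otimes1)$, where $\psi$ is a normal state on the tensor factors that belong to the components not containing $G$. The net is strongly additive: by definition in the coordinate-free case, and by Lemma~\ref{lem:additive} below in the chiral case.

Put $E=I_+\setminus G$, and
\[
R=\cA(E)',\qquad X=\cA(I_-),\qquad C=\cA(\overline G),\qquad Q=\cA(E')=X\vee C,
\]
where $\overline G$ is the closure of $G$. Thus $P$ maps $R$ onto $X$. Strong additivity and Haag duality give $X'\cap R=C$, and hence $Q'\cap R=\bC$.

The support $e$ of $P$ commutes with $X$, so it lies in the factor $C$. Choose unitaries $u_k\in C$, $k\ge1$, with $\bigvee u_keu_k^*=1$. Replacing $P$ by $\sum2^{-k}P(u_k^*\,\cdot\,u_k)$, we may assume that $P$ is faithful.

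Let $\varphi$ be a faithful normal state on $X$. By Takesaki's theorem \cite{Tak72}, the modular group of $\varphi\circ P$ preserves $X$. It therefore preserves $C=X'\cap R$, and also $Q$. By the same theorem, there is a faithful normal conditional expectation $P_1:R\to Q$. Conjugating $P_1$ by a unitary that implements a diffeomorphism exchanging $E$ and $E'$, we get a faithful normal conditional expectation $P_2:Q'\to R'$.

Since $Q'\cap R=\bC$, any two faithful normal semifinite operator valued weights from $Q'$ to $R'$ are proportional \cite[\S6]{Haa79}. So the operator valued weight $P_1^{-1}$ dual to $P_1$ is a multiple of $P_2$. In particular, $P_1^{-1}(1)$ is finite, and this number is by definition the index of $P_1$ \cite{Kos}.
\end{proof}

For each multi-interval $I$, fix a countable set $\cG(I)$ of gaps such that every non-empty open subset of $I$ contains one of them. The multi-intervals $I\setminus G$, $G\in\cG(I)$, form a Weiss $c$-cover of $I$. Every multi-interval $E\subsetneq I$ lies in one of them.

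\begin{cor}\label{cor:gaps}
If $\cA$ is a chiral net of infinite index, then $\cA(I)$ contains a sequence hidden from $\{\cA(I\setminus G):G\in\cG(I)\}$.
\end{cor}

\begin{proof}
The net is non-trivial, and $\cA(I)$ is the value on $I_+$ of the chiral net $\cA^{\otimes r}$. Each $\cA(I\setminus G)$ contains $\cA^{\otimes r}(K)$ for some interval $K\subset I_+$ with $1\in K$. By Lemma~\ref{lem:index}, we can apply Lemma~\ref{lem:chiral} to $\cA^{\otimes r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
If (1) and (2) hold, then $q$ is an isomorphism by Henriques' theorem. For the converse, note that the interiors of the members of a $2$-cover cover $\mathring I$ \cite[Lem.\,3]{H}. By additivity, the $\cA(I_i)$ generate $\cA(I)$.

If (1) fails, we combine Corollaries~\ref{cor:gaps} and~\ref{cor:colim}, since each $I_i$ lies in some $I\setminus G$. If (2) fails, then each $I_i$ misses a point of $\partial I$. Being closed, it lies in some $I\setminus V_{p,k}$, and we combine Lemma~\ref{lem:boundary} with Corollary~\ref{cor:colim}. In both cases, the colimit has non-separable predual, unlike $\cA(I)$.
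\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Henriques' theorem. If $\cA$ has infinite index, apply Corollaries~\ref{cor:gaps} and~\ref{cor:colim} to the Weiss $c$-cover $\{I_+\setminus G\}_{G\in\cG(I_+)}$ of $I_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
(a) Again, one direction is Henriques' theorem. Suppose that $\cA$ has infinite index, and put $M=\cA(I_+)$. By Lemmas~\ref{lem:index} and~\ref{lem:flip}, the algebra $M\bar\otimes M=\cA(I_+\sqcup I_+)$ contains a sequence hidden from the algebras
\[
\cA(I_+\setminus G)\,\bar\otimes\,M=\cA\big((I_+\setminus G)\sqcup I_+\big),\qquad G\in\cG(I_+).
\]
These algebras generate $M\bar\otimes M$, and the corresponding multi-intervals form a Weiss $c$-cover of $I_+\sqcup I_+$. By Corollary~\ref{cor:colim}, $q$ is not an isomorphism for that cover.

(b) The factor $\cA(I_+)\,\bar\otimes\,\cB(I_+)$ is hyperfinite of type $\mathit{III}_1$, so (a) applies to $\cA\otimes\cB$. The index is multiplicative under tensor products, so $\cA\otimes\cB$ has finite index if and only if $\cA$ does.
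\end{proof}

\section{An application}

Let $\Scut$ be the interval obtained by cutting $S^1$ open at the point $1$. A \emph{soliton} of $\cA$ is a separable Hilbert space with compatible normal actions of the algebras $\cA(K)$, for intervals $K\subsetneq\Scut$. Call it \emph{split} if, for any two disjoint intervals $K$, $L$ containing the two endpoints of $\Scut$, the actions of $\cA(K)$ and $\cA(L)$ extend to a normal action of $\cA(K)\,\bar\otimes\,\cA(L)$.

To construct an absorbing object in the category of solitons, Henriques \cite[\S4]{H} uses that split solitons of a finite index net are modules over $\cA(\Scut)$. This property also characterizes finite index:

\begin{thm}
Let $\cA$ be a chiral conformal net. If $\cA$ has finite index, then every split soliton extends to a normal representation of $\cA(\Scut)$. If $\cA$ has infinite index, then there are continuum many pairwise non-isomorphic split solitons that do not extend.
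\end{thm}

\begin{proof}
The proper subintervals of $\Scut$, together with the multi-intervals $K\sqcup L$ above, form a $2$-cover. The first claim thus follows from Henriques' theorem.

For the second claim, apply Corollary~\ref{cor:gaps} and Proposition~\ref{prop:tree} to $I=\Scut$, with $B$ generated by the algebras of the proper subintervals. Each $K_\sigma$ is a split soliton. The vector states of any one soliton form a norm separable subset of $B^*$, and so do the restrictions of the normal states of $\cA(\Scut)$. By Proposition~\ref{prop:tree}(2), each isomorphism class therefore contains $K_\sigma$ for only countably many $\sigma$, and only countably many $K_\sigma$ extend.
\end{proof}

\section{Appendix}

We prove the statement about strong additivity that was used in Lemma~\ref{lem:index}. Longo and Xu \cite[\S5]{LX} obtained the same conclusion from the assumption of finite index. Step~1 below is related to Weiner's study \cite{Wei} of stabilizers of finitely many points, and Step~3 is a form of Mautner's argument.

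\begin{lem}\label{lem:additive}
Let $\cA$ be a chiral conformal net, and let $G$ be a gap in $I_+$. If there is a normal conditional expectation $\cA(I_+\setminus G)'\to\cA(I_+)'$, then $\cA$ is strongly additive.
\end{lem}

\begin{proof}
Choose a projective coordinate $S^1=\mathbb R\cup\{\infty\}$ in which $I_-=[0,1]$ and $\infty\in G$. Put
\[
X=\cA([0,1]),\qquad Y=\big(\cA([-\infty,0])\vee\cA([1,\infty])\big)',\qquad Z=X'\cap Y.
\]
Then $X\subset Y\subset\cA(I_+\setminus G)'$, so by restriction we get a normal conditional expectation $P:Y\to X$. By Haag duality and M\"obius covariance, it is enough to show that $X=Y$.

Let $\Gamma$ be the set of orientation preserving diffeomorphisms that fix $0$, $1$ and $\infty$, are M\"obius on a neighbourhood of $[0,1]$, and have the form $x\mapsto cx$ near $\infty$. For $h\in\Gamma$, the automorphism $\alpha_h$ preserves $X$ and $Y$.

\smallskip\noindent\emph{Step 1: $\alpha_h$ fixes $Z$ pointwise for every $h\in\Gamma$.}
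We can write $h$ as a product of three diffeomorphisms $k$ of the following kind. For some labelling $\{a,b,b'\}=\{0,1,\infty\}$, the map $k$ is the identity near $b$ and $b'$, and near $a$ it agrees with a M\"obius transformation that fixes $a$ and $b$. It suffices to treat such a $k$.

Let $L$ be the arc with endpoints $a$, $b$ that contains $b'$. By Haag duality, $Z\subset\cA(L)$. Let $\gamma$ be a M\"obius transformation with attracting fixed point $a$ and repelling fixed point $b$, and put $k_n=\gamma^nk\gamma^{-n}$. The supports of the $k_n$ shrink to $a$, and each $k_n$ has the same germ at $a$ as $k$. For large $n$, the map $k^{-1}k_n$ is thus the identity near $0$, $1$ and $\infty$. Then $U(k^{-1}k_n)$ is a product of unitaries in $X$, $\cA([1,\infty])$ and $\cA([-\infty,0])$, so it commutes with $Z$. Hence $\alpha_k(z)=\alpha_{k_n}(z)$ for $z\in Z$.

Let $z\in Z$, and let $x\in\cA(K)$ with $K\subset\mathring L$ and $\|x\|\le\|z\|$. For large $n$ we have $\alpha_{k_n}(x)=x$, and therefore
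\[
\|(\alpha_k(z)-z)\Omega\|\le\big\|\alpha_{\gamma^{-n}}(z-x)\,U(k)^*\Omega\big\|+\|(z-x)\Omega\|.
\]
By Kaplansky's theorem, $x$ can be chosen so that $\|(z-x)\Omega\|$ is arbitrarily small. This number equals $\|\alpha_{\gamma^{-n}}(z-x)\Omega\|$. On bounded subsets of $\cA(L)$, the norm $y\mapsto\|y\Omega\|$ defines the strong topology, so the first term on the right is then also small, uniformly in $n$. As $\Omega$ is separating, $\alpha_k(z)=z$.

\smallskip\noindent\emph{Step 2: the state $\psi=\omega\circ P$ on $Y$ is invariant under $\Gamma$.}
The support $e$ of $P$ lies in $Z$, and $P$ takes scalar values on $Z$. By Step~1, the expectations $P$ and $\alpha_h^{-1}P\alpha_h$ have the same support and the same restriction to $Z$. They thus induce faithful normal conditional expectations $eYe\to Xe$ that agree on the relative commutant $eZe$. A faithful normal conditional expectation is determined by its restriction to the relative commutant \cite[Thm.\,5.3]{CD}, so $P\alpha_h=\alpha_hP$. On $X$, the automorphism $\alpha_h$ agrees with that of a M\"obius transformation, and so it preserves $\omega$. Hence $\psi\circ\alpha_h=\psi$.

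\smallskip\noindent\emph{Step 3: $\psi$ is invariant under contractions.}
For $0<s<1$, let $\beta_s(x)=sx$. Then $\alpha_{\beta_s}(Y)\subset Y$, and we put $\psi_s=\psi\circ\alpha_{\beta_s}|_Y$. Given $s,s'\in(0,1)$, choose $h\in\Gamma$ with $h(s')=s$. Then $h'=\beta_s^{-1}h\beta_{s'}$ also lies in $\Gamma$. By Step~2, we have $\psi_s\circ\alpha_{h'}=\psi_{s'}$ and $\psi\circ\alpha_{h'}=\psi$. Therefore
\[
\|\psi_s-\psi\|=\|\psi_{s'}-\psi\|.
\]
The right hand side tends to zero as $s'\to1$, because $\psi$ is normal and $U$ is strongly continuous. So $\psi_s=\psi$.

\smallskip\noindent\emph{Step 4: $X=Y$.}
Let $y\in Y\subset\cA([0,\infty])$. As $s\to0$, the vectors $\alpha_{\beta_s}(y)\Omega=U(\beta_s)y\Omega$ tend weakly to $\omega(y)\Omega$. Since $\Omega$ is separating for $\cA([0,\infty])$, it follows that $\alpha_{\beta_s}(y)\to\omega(y)1$ ultraweakly. Step~3 now gives $\psi=\omega|_Y$. Hence, for all $x\in X$,
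\[
\langle(y-P(y))\Omega,x\Omega\rangle=\omega(x^*y)-\omega(P(x^*y))=0.
\]
As $\Omega$ is cyclic for $X$ and separating for $Y$, we conclude that $y=P(y)\in X$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} H. Araki, E. J. Woods, \emph{A classification of factors}, Publ. RIMS Ser. A 4 (1968).
\bibitem{BDH} A. Bartels, C. L. Douglas, A. Henriques, \emph{Conformal nets I: coordinate-free nets}, Int. Math. Res. Not. (2015); arXiv:1302.2604.
\bibitem{BMT} D. Buchholz, G. Mack, I. Todorov, \emph{The current algebra on the circle as a germ of local field theories}, Nucl. Phys. B Proc. Suppl. 5B (1988).
\bibitem{BS} D. Buchholz, H. Schulz-Mirbach, \emph{Haag duality in conformal quantum field theory}, Rev. Math. Phys. 2 (1990).
\bibitem{Car} S. Carpi, \emph{On the representation theory of Virasoro nets}, Comm. Math. Phys. 244 (2004).
\bibitem{CKLW} S. Carpi, Y. Kawahigashi, R. Longo, M. Weiner, \emph{From vertex operator algebras to conformal nets and back}, Mem. Amer. Math. Soc. 254 (2018).
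\bibitem{CD} F. Combes, C. Delaroche, \emph{Groupe modulaire d'une esp\'erance conditionnelle dans une alg\`ebre de von Neumann}, Bull. Soc. Math. France 103 (1975).
\bibitem{Con} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976).
\bibitem{CG} K. Costello, O. Gwilliam, \emph{Factorization algebras in quantum field theory, Vol.\,1}, Cambridge Univ. Press, 2017.
\bibitem{FJ} K. Fredenhagen, M. J\"or\ss, \emph{Conformal Haag--Kastler nets, pointlike localized fields and the existence of operator product expansions}, Comm. Math. Phys. 176 (1996).
\bibitem{GF} F. Gabbiani, J. Fr\"ohlich, \emph{Operator algebras and conformal field theory}, Comm. Math. Phys. 155 (1993).
\bibitem{GL} D. Guido, R. Longo, \emph{The conformal spin and statistics theorem}, Comm. Math. Phys. 181 (1996).
\bibitem{Haa79} U. Haagerup, \emph{Operator valued weights in von Neumann algebras, II}, J. Funct. Anal. 33 (1979).
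\bibitem{Haa87} U. Haagerup, \emph{Connes' bicentralizer problem and uniqueness of the injective factor of type $\mathit{III}_1$}, Acta Math. 158 (1987).
\bibitem{HM} U. Haagerup, M. Musat, \emph{The Effros--Ruan conjecture for bilinear forms on $C^*$-algebras}, Invent. Math. 174 (2008).
\bibitem{H} A. Henriques, \emph{Conformal nets are factorization algebras}, String-Math 2016, Proc. Sympos. Pure Math. 98 (2018); arXiv:1611.05529.
\bibitem{KL} Y. Kawahigashi, R. Longo, \emph{Classification of local conformal nets. Case $c<1$}, Ann. of Math. 160 (2004).
\bibitem{KLM} Y. Kawahigashi, R. Longo, M. M\"uger, \emph{Multi-interval subfactors and modularity of representations in conformal field theory}, Comm. Math. Phys. 219 (2001).
\bibitem{Kor} A. Kornell, \emph{Quantum collections}, Internat. J. Math. 28 (2017).
\bibitem{Kos} H. Kosaki, \emph{Extension of Jones' theory on index to arbitrary factors}, J. Funct. Anal. 66 (1986).
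\bibitem{LX} R. Longo, F. Xu, \emph{Topological sectors and a dichotomy in conformal field theory}, Comm. Math. Phys. 251 (2004).
\bibitem{MTW} V. Morinelli, Y. Tanimoto, M. Weiner, \emph{Conformal covariance and the split property}, Comm. Math. Phys. 357 (2018).
\bibitem{Pop} S. Popa, \emph{Coarse decomposition of $\mathit{II}_1$ factors}, Duke Math. J. 170 (2021).
\bibitem{Sak} S. Sakai, \emph{Automorphisms and tensor products of operator algebras}, Amer. J. Math. 97 (1975).
\bibitem{Tak72} M. Takesaki, \emph{Conditional expectations in von Neumann algebras}, J. Funct. Anal. 9 (1972).
\bibitem{Tak} M. Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.
\bibitem{Tom} J. Tomiyama, \emph{On the projection of norm one in $W^*$-algebras, III}, T\^ohoku Math. J. 11 (1959).
\bibitem{Wei} M. Weiner, \emph{Restricting positive energy representations of $\mathrm{Diff}^+(S^1)$ to the stabilizer of $n$ points}, Comm. Math. Phys. 277 (2008).
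\end{thebibliography}

\end{document}
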